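\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}
\newcommand{\step}[1]{\par\medskip\noindent$\mathbb{STEP}$ $#1$: }
\DeclareMathOperator{\GPK}{GPK}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Exact Quantum Algorithms for Two Problems in Finite Groups}
\author{Claude}
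\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact quantum query complexity of two problems is determined up to a constant factor. The first is the Hidden Subgroup Problem. In a finite Abelian group of rank $r$ it needs at least $r$ queries and can be solved with certainty using $5r+10$, with no information on the order of the subgroup. In an arbitrary finite group $G$ it can be solved with certainty using $5\lceil\log_2|G|\rceil+20$ queries, which improves the $O(\log^4|G|)$ bound of Ettinger, H{\o}yer and Knill to the optimal order. The second is the Fully Balanced Image Problem, for which Pastor--D\'iaz and Tornero gave an exact algorithm whose cost grows linearly with the size of the image. We show that its complexity lies between $d$ and $5d+11$, where $d$ is the largest rank that the image can have.

These upper bounds come from one technique, which removes all the error from a suitable identification algorithm by running it or its inverse five times.
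\end{abstract}

\section{Introduction}\label{uno}

\subsection{Notation}

For a finite Abelian group $G$, the rank $\rk G$ is the least size of a generating set, and the length $\len G\le\log_2|G|$ is the number of prime factors of $|G|$, counted with multiplicity. We write $G_p$ for the Sylow $p$-subgroup and $\rk_pG=\dim_{\F_p}G/pG$, so that $\rk G=\max_p\rk_pG$. Rank does not increase on passing to a subgroup or a quotient. The exponent of $p$ in an integer $n$ is $\nu_p(n)$.

The norm $\|\cdot\|$ is the Euclidean one, and $\|\cdot\|_1$ is the sum of the absolute values of the coordinates.

\subsection{A word on exact quantum computing}

A function $f:G\to H$, with $H$ a finite Abelian group, is accessed through the gate
$$
\w{U}_f\ket{g}\ket{h}=\ket{g}\ket{h+f(g)}.
$$
A query is one use of $\w U_f$ or of its inverse, which is $\w U_f$ conjugated by $h\mapsto-h$. A codomain with no group structure is regarded as a cyclic group.

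An algorithm is \emph{exact} if its answer is right with probability one. Its cost is the largest number of queries over all inputs and all measurement outcomes. We denote by $Q_E$ the least cost of an exact algorithm for a problem, and by $Q_{1/4}$ the least cost when error probability $1/4$ is allowed.

Operations that do not depend on $f$ are free when queries are counted. Statements on running time refer to circuits of CNOT and one-qubit gates whose parameters are computed in advance from the description of the groups. This is the model in which Mosca and Zalka \cite{MZ} implement the Fourier transform exactly, and it is model (iii) of \cite{II}.

\subsection{Characters}

Abelian groups will be given as products $G=\prod_i\Z/n_i\Z$, with characters
$$
\chi_g(z)=\chi_z(g)=\exp\Big(2\pi\sqrt{-1}\sum_i g_iz_i/n_i\Big).
$$
For $K\le G$ put $K^\perp=\{z\in G:\chi_z(y)=1\text{ for all }y\in K\}$. Then $K^{\perp\perp}=K$ and $K^\perp\cong G/K$. The average of $\chi_z$ over $K$ is $1$ if $z\in K^\perp$, and $0$ otherwise. Annihilators, membership tests and canonical descriptions of subgroups are computable in polynomial time by means of Hermite and Smith normal forms \cite{KB}.

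The Fourier gate is $\w F_G\ket g=\ket{\chi_g}=|G|^{-1/2}\sum_z\chi_g(z)\ket z$. The Generalised Phase Kick-Back ($\GPK$) of \cite{gpk,PT} is the identity
\begin{equation}\label{kick}
\w U_f\ket g\ket{\chi_h}=\overline{\chi_h}(f(g))\,\ket g\ket{\chi_h},
\end{equation}
in which $h$ is called the marker. The $\GPK$ algorithm applies it to a uniform superposition over $G$ and measures the first register in the Fourier basis.

\subsection{Earlier work and main results}

Pastor--D\'iaz and Tornero \cite{PT} apply the $\GPK$ to two problems. For the Abelian Hidden Subgroup Problem (HSP), they multiply by $|H|/(|H|-1)$ the probability with which Simon's procedure \cite{simon} returns each useful character. For the Fully Balanced Image (FBI) problem, extending \cite{gpk2}, they give an exact algorithm that finds $k=|\img(f)|$, with a stated bound of
\begin{equation}\label{old}
(k-1)\big(\log_2(|H|/k)+1\big)
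\end{equation}
queries.

Exact algorithms for the HSP go back to Brassard and H{\o}yer \cite{BH}. The best general bounds that we know of are the following. Imran and Ivanyos \cite{II} use $O(nk\log^2m)$ queries in $(\Z/m^k\Z)^n$. Dong, Fan, Zhong and Qiu \cite{DFZQ} use $3(\len G-\len S)$ queries in any Abelian group, provided that the order of the hidden subgroup $S$ is known. Ettinger, H{\o}yer and Knill \cite{EHK04} use $O(\log^4|G|)$ queries in any finite group.

With bounded error, the complexity is $\Theta(\rk G)$ for Abelian groups \cite{KNP} and $O(\log|G|)$ in general \cite{EHK99}. We close the gap between the exact and the bounded-error bounds, and settle the FBI problem by the same method.

\begin{theorem}[Main results]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] The FBI problem for functions $G\to H$ between finite Abelian groups satisfies
$$
d\le Q_E\le 5d+11,\qquad\text{where}\quad d=\max_p\min\{\rk_pH,\ \nu_p(|G|)\}.
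$$
\item[(b)] The HSP in a finite Abelian group $G$ satisfies $\rk G\le Q_E\le5\rk G+10$.
\item[(c)] The HSP in any finite group $G$ satisfies
$$
Q_E\le5\lceil\log_2|G|\rceil+20\qquad\text{and}\qquad Q_{1/4}\le Q_E\le10\,Q_{1/4}.
$$
\end{enumerate}
The algorithms in (a) and (b) run in polynomial time, given the prime factors of $|H|$ and of $|G|$ respectively.
\end{theorem}

Section \ref{dos} develops the tools. Parts (b) and (c) are proved in Section \ref{tres}, and part (a) in Section \ref{cuatro}. Both sections also contain simpler exact algorithms that need no factorisation.

\section{Exact Identification in Five Calls}\label{dos}

We first describe the general procedure, and then specialise it to the recovery of a subgroup from uniform samples. The section ends with a second recovery algorithm and with a lower bound.

\subsection{The algorithm}

Let $\mathcal F$ be a family of oracles, and let $s:\mathcal F\to\Sigma$ assign to each of them the required answer, where $\Sigma$ is finite. Let $\w A$ be a circuit with queries and without measurements, and write
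$$
\ket\psi=\w A\ket0=\sum_j\ket j\ket{\phi_j},\qquad P_f(j)=\|\phi_j\|^2,
$$
so that $P_f$ is the distribution of its output register on the oracle $f$.

\begin{definition}[Linear decoder]
A linear decoder for $\w A$ is a family of vectors $v_j\in\mathbb C^\Sigma$, independent of $f$, such that $\|v_j\|\le2$ for every $j$ and
\begin{equation}\label{decoder}
\sum_jP_f(j)\,v_j=\ket{s(f)}\qquad\text{for every }f\in\mathcal F.
\end{equation}
\end{definition}

Given a linear decoder, add an answer register with basis $\Sigma$ and a flag register. Since $\|v_j\|\le2$, there is a unitary $\w V$, controlled by $j$ and making no queries, with
\begin{equation}\label{V}
\w V\ket j\ket0\ket0=\ket j\Big(\tfrac12\,v_j\otimes\ket0+\ket{\perp_j}\Big),
\end{equation}
where $\ket{\perp_j}$ is supported on nonzero values of the flag. Put
$$
\ket\Psi=\w V\big(\ket\psi\ket0\ket0\big),\qquad \Pi=\ket\psi\bra\psi\otimes\w I\otimes\ket0\bra0 .
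$$

\medskip\noindent\textbf{Five-Call Algorithm:}
\step{1} Prepare $\ket\Psi$ by applying $\w A$ and then $\w V$.
\step{2} Apply $\w I-2\Pi$. To do so, run $\w A^{-1}$, change the sign if the flag and all the registers of $\w A$ are zero, and run $\w A$.
\step{3} Apply $2\ket\Psi\bra\Psi-\w I=\w V\w A\,\big(2\ket0\bra0-\w I\big)\,\w A^{-1}\w V^{-1}$.
\step{4} Measure the answer register.

\begin{lemma}[Correctness of the five-call algorithm]\label{five}
If $\w A$ has a linear decoder, the algorithm returns $s(f)$ with certainty after five calls to $\w A$ or $\w A^{-1}$.
\end{lemma}

\begin{proof}
The inner product of $\ket\psi$ with $\ket j\ket{\phi_j}$ is $P_f(j)$. Hence \eqref{V} and \eqref{decoder} give
$$
\Pi\ket\Psi=\ket\psi\otimes\Big(\frac12\sum_jP_f(j)v_j\Big)\otimes\ket0=\frac12\,\ket\psi\ket{s(f)}\ket0.
$$
Therefore $\bra\Psi(\w I-2\Pi)\ket\Psi=1-2\cdot\frac14=\frac12$, and the state after Step 3 is
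$$
2\cdot\tfrac12\ket\Psi-(\w I-2\Pi)\ket\Psi=2\,\Pi\ket\Psi=\ket\psi\ket{s(f)}\ket0.
$$
Steps 1, 2 and 3 make one, two and two calls.
\end{proof}

\begin{theorem}[Removal of the error]\label{remove}
Suppose that an algorithm with $T$ queries outputs $s(f)$ with probability at least $3/4$, and that its output distribution depends on $f$ only through $s(f)$. Then there is an exact algorithm with $5T$ queries.
\end{theorem}

\begin{proof}
We may assume that $s$ is onto, that all outputs lie in $\Sigma$, and that measurements are deferred to the end. Let $W_{a,j}$ be the probability of output $j$ when the right answer is $a$, and put $\Delta=I-W$. Row $a$ of $\Delta$ has $\ell_1$ norm $2(1-W_{a,a})\le1/2$. The largest $\ell_1$ norm of a row is a submultiplicative matrix norm. Thus $W^{-1}=\sum_{i\ge0}\Delta^i$ exists, and each of its rows has $\ell_1$ norm at most $2$.

Take $v_j$ to be row $j$ of $W^{-1}$. Then $\|v_j\|\le\|v_j\|_1\le2$, and \eqref{decoder} is the identity $WW^{-1}=I$. Lemma \ref{five} completes the proof.
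\end{proof}

The hypothesis on the distribution is automatic when $s$ is injective, which gives the following.

\begin{corollary}\label{ident}
The problem of identifying an oracle in any given finite family satisfies $Q_E\le5\,Q_{1/4}$.
\end{corollary}

\begin{remark}
Steps 2 and 3 are one round of amplitude amplification \cite{BH,BHMT}. The idea of inverting $W$ is due to Ettinger, H{\o}yer and Knill \cite{EHK04}. They first make the error polynomially small in $|\Sigma|$, then use $W^{-1}$ to answer one yes/no question exactly, and finally run a binary search over $\Sigma$. We use row norms, so that constant error suffices. We also place whole rows of $W^{-1}$ in the amplitudes, so that the complete answer is obtained at once.

Two other conversions are related. Belovs \cite{belovs} makes some learning algorithms exact when their success probability is the same on all inputs and their answer can be checked. Xu, Xue, Zhang and Wu \cite{XXZW} show that, in identifying one of $N$ strings, one more query removes an error of at most $1/(4N^4)$. Corollary \ref{ident} needs no checking procedure and starts from constant error.
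\end{remark}

\subsection{Recovering a subgroup from samples}

\begin{definition}[Sampler]
Let $K$ be a subgroup of a finite Abelian group $\Lambda$. A sampler for $K$ is a unitary circuit $\w B$ such that
$$
\w B\ket0=\sum_{y\in K}\ket y\ket{\gamma_y},\qquad\|\gamma_y\|^2=1/|K|.
$$
A call to the sampler is a use of $\w B$ or $\w B^{-1}$.
\end{definition}

In this situation the decoder can be written explicitly. Let $\mu$ be the M\"obius function of the lattice of subgroups of $\Lambda$. Thus, for $L\le K$, the sum $\sum_{L\le M\le K}\mu(L,M)$ is $1$ if $L=K$ and $0$ otherwise.

We use the following classical evaluation \cite{hall}. One has $\mu(L,M)=\prod_p\mu(L_p,M_p)$, where $\mu(L_p,M_p)=(-1)^jp^{j(j-1)/2}$ if $M_p/L_p\cong\F_p^{\,j}$, and $\mu(L_p,M_p)=0$ if $M_p/L_p$ is not elementary Abelian.

A tuple generates $M$ if and only if it spans $M/pM$ for every $p$. So, for $t\ge\rk M$, the number of generating $t$-tuples of $M$ is
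$$
\varphi_t(M)=|M|^t\prod_p\ \prod_{i=0}^{\rk_pM-1}(1-p^{i-t}).
$$
Define
\begin{equation}\label{vM}
v_M=\frac1{\varphi_t(M)}\sum_{L\le M}\mu(L,M)\,|L|^t\,\ket L .
\end{equation}

\begin{lemma}\label{mobius}
Let $t=d+2$, and let $K\le\Lambda$ have rank at most $d$. Then $\|v_M\|<2$ for every $M\le K$. If $y_1,\dots,y_t$ are independent and uniform in $K$, the expected value of $v_{\langle y_1,\dots,y_t\rangle}$ is $\ket K$.
\end{lemma}

\begin{proof}
The samples generate $M\le K$ with probability $\varphi_t(M)/|K|^t$. The expected value is therefore
$$
\frac1{|K|^t}\sum_{M\le K}\sum_{L\le M}\mu(L,M)|L|^t\ket L=\sum_{L\le K}\frac{|L|^t}{|K|^t}\Big(\sum_{L\le M\le K}\mu(L,M)\Big)\ket L=\ket K .
$$

To bound the norm, write $\ket L=\bigotimes_p\ket{L_p}$, so that $v_M=\bigotimes_pv_{M_p}$. Fix $p$ and put $\rho=\rk_pM\le d$. The subgroups occurring in $v_{M_p}$ correspond to the subspaces of $M_p/pM_p\cong\F_p^{\,\rho}$, and the number of those of codimension $j$ is the Gaussian coefficient $\gb\rho j$. By the $q$-binomial theorem,
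$$
\|v_{M_p}\|_1=\frac{\sum_{j=0}^\rho\gb\rho j\,p^{j(j-1)/2}\,p^{-jt}}{\prod_{i<\rho}(1-p^{i-t})}=\prod_{i<\rho}\frac{1+p^{i-t}}{1-p^{i-t}}.
$$
Here $3\le t-i\le t$, and $1+x\le(1-x)^{-1}$ for $0\le x<1$. Hence
\begin{equation}\label{bp}
\|v_{M_p}\|\le\|v_{M_p}\|_1\le b_p:=\prod_{e=3}^t(1-p^{-e})^{-2}.
\end{equation}
Euler's product gives $\prod_pb_p\le\prod_{e\ge3}\zeta(e)^2$. Since $\sum_{e\ge2}(\zeta(e)-1)=1$ and $\zeta(e)\le\exp(\zeta(e)-1)$,
$$
\prod_{e\ge3}\zeta(e)\le\zeta(3)\exp\big(3-\zeta(2)-\zeta(3)\big)<1.203\,\exp(0.154)<\sqrt2 .
$$
So $\|v_M\|\le\prod_pb_p<2$.
\end{proof}

\begin{remark}
Take $\Lambda=\Z/2\Z$ and $t=3$, and write $O$ for the trivial subgroup. Then $v_O=\ket O$ and $v_\Lambda=(8\ket\Lambda-\ket O)/7$. If $K=\Lambda$, all three samples are zero with probability $1/8$, and
$$
\tfrac18v_O+\tfrac78v_\Lambda=\ket\Lambda .
$$
The negative coefficient cancels the contribution of the unlucky outcome.
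\end{remark}

\begin{theorem}[Recovery in terms of the rank]\label{rank}
Given a sampler for an unknown $K\le\Lambda$ and a bound $d\ge\rk K$, one can determine $K$ exactly with $5(d+2)$ calls. If the prime factors of $|\Lambda|$ are known, the number of other gates is polynomial in $\log|\Lambda|$.
\end{theorem}

\begin{proof}
We may assume $d\le\rk\Lambda$. Let $t=d+2$ and $\w A=\w B^{\otimes t}$. To the output $(y_1,\dots,y_t)$ assign the vector $v_M$, where $M=\langle y_1,\dots,y_t\rangle$, or the zero vector if $\rk M>d$. By Lemma \ref{mobius} this is a linear decoder, so Lemma \ref{five} gives the number of calls.

It remains to build $\w V$. Below, $p$ runs over the primes dividing $|\Lambda|$. Let $\rho=\rk_pM$, and let $\ket{\sigma_j}$ be the normalised uniform superposition of the subgroups between $pM_p$ and $M_p$ that have index $p^j$ in $M_p$. Then
$$
v_{M_p}=\sum_{j=0}^\rho a_{p,\rho,j}\ket{\sigma_j},\qquad
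a_{p,\rho,j}=\frac{(-1)^j\,p^{j(j-1)/2-jt}}{\prod_{i<\rho}(1-p^{i-t})}\ {\gb\rho j}^{1/2},
$$
and $\sum_ja_{p,\rho,j}^2\le b_p^2$ by \eqref{bp}.

The circuit first computes from $y_1,\dots,y_t$ each $M_p$, its rank, and a basis of $M_p/pM_p$. If some rank exceeds $d$, it only raises a flag. Otherwise it does the following for each $p$.
\begin{enumerate}
\item[(i)] It prepares $\sum_j(a_{p,\rho,j}/b_p)\ket j$ with a flag qubit equal to $0$, and puts the remaining norm on flag $1$.
\item[(ii)] On flag $0$, it prepares the uniform superposition of the integers $0\le n<\gb\rho j$. This is done one bit at a time, with rotations determined by the upper limit.
\item[(iii)] On flag $0$, it replaces $(j,n)$ by the canonical description of the subgroup that corresponds to the $n$-th subspace of codimension $j$.
\end{enumerate}
It then uncomputes the data obtained from $y_1,\dots,y_t$, and rotates one more flag qubit so that its value $0$ has amplitude $\frac12\prod_pb_p<1$. The component with all flags zero is $\frac12\bigotimes_pv_{M_p}=\frac12v_M$, as \eqref{V} requires.

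For (iii) we need a numbering of subspaces. A subspace of dimension $a$ in $\F_p^{\,\rho}$ may lie in $\F_p^{\,\rho-1}$. If it does not, it is specified by its intersection $U$ with $\F_p^{\,\rho-1}$ and by one of the $p^{\rho-a}$ elements of $\F_p^{\,\rho-1}/U$. The resulting recursion
$$
\gb\rho a=\gb{\rho-1}a+p^{\rho-a}\gb{\rho-1}{a-1}
$$
gives a numbering that can be computed and inverted in polynomial time. So (iii) is a reversible computation of polynomial size that leaves no garbage.

Finally, all the rotations are determined by $t$, by the list of primes and by the triples $(p,\rho,j)$. There are polynomially many triples, so the rotations can be fixed in advance and controlled on $\rho$ and $j$.
\end{proof}

\subsection{Separating steps}

The second recovery algorithm is more elementary. A \emph{separating step} for $K\le\Lambda$ receives $z\in\Lambda$ and returns some $y\in K$, with the guarantee that $\chi_z(y)\ne1$ whenever $z\notin K^\perp$.

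\medskip\noindent\textbf{Two-Sided Algorithm:}
\step{1} Set $L=C=\{0\}$.
\step{2} While $C\ne L^\perp$, choose $z\in L^\perp\setminus C$ and run a separating step on it, obtaining $y$. If $\chi_z(y)=1$, replace $C$ by $\langle C,z\rangle$. Otherwise replace $L$ by $\langle L,y\rangle$.
\step{3} Return $L$.

\begin{lemma}\label{loop}
The algorithm returns $K$. At most $\len K$ rounds enlarge $L$, and at most $\len\Lambda-\len K$ rounds enlarge $C$.
\end{lemma}

\begin{proof}
The inclusions $L\le K$ and $C\le K^\perp$ are preserved. Hence $C\le K^\perp\le L^\perp$ throughout, and $C=L^\perp$ forces $L=K$. Each enlargement is strict: $z\notin C$ by choice, and $\chi_z(y)\ne1$ with $z\in L^\perp$ implies $y\notin L$. The bounds follow from $\len K^\perp=\len\Lambda-\len K$.
\end{proof}

This way of closing in on a subgroup from both sides follows \cite{MS,II}. Our addition is a separating step that does not depend on the order of $\chi_z$ on $K$. For a unit vector $\ket\psi$ and one control qubit, let
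$$
\w R_\psi=\w I\otimes\ket\psi\bra\psi+\w X\otimes\big(\w I-\ket\psi\bra\psi\big),
$$
where $\w X$ is the NOT gate. Directly from the definition,
\begin{equation}\label{diff}
\w R_\psi\,\frac{\ket0\ket\psi-\ket1\ket{\psi'}}{\sqrt2}=
\begin{cases}
\ket0\otimes\dfrac{\ket\psi-\ket{\psi'}}{\sqrt2}&\text{if }\langle\psi|\psi'\rangle=0,\\[8pt]
\dfrac{\ket0-\ket1}{\sqrt2}\otimes\ket\psi&\text{if }\psi'=\psi.
\end{cases}
\end{equation}

\begin{lemma}\label{sep}
Three calls to a sampler for $K$ implement a separating step.
\end{lemma}

\begin{proof}
Let $\ket\psi=\w B\ket0$ and $\ket{\psi'}=\sum_y\chi_z(y)\ket y\ket{\gamma_y}$. The diagonal gate with entries $\chi_z(y)$ is translation by $z$ conjugated by $\w F_\Lambda$. So one call prepares the input of \eqref{diff}. The gate $\w R_\psi$ takes two more: apply $\w B^{-1}$, flip the control unless the result is zero, and apply $\w B$. Then measure $y$.

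If $z\in K^\perp$, then $\psi'=\psi$ and the outcome is an element of $K$. Otherwise $\langle\psi|\psi'\rangle$ is the average of $\chi_z$ over $K$, which is $0$. The final state is then proportional to $\sum_{y\in K}(1-\chi_z(y))\ket y\ket{\gamma_y}$, in which only elements with $\chi_z(y)\ne1$ occur.
\end{proof}

\subsection{A lower bound}

The next lemma is a form of the polynomial method \cite{BBCMW}. Linear maps were used as hard instances by van Apeldoorn and Gribling \cite{AG} in the bounded-error setting.

\begin{lemma}\label{lower}
Fix functions $\pi:G\to\F_p^{\,n}$ and $\theta:G\times\F_p^{\,n}\to H$. For each $n\times n$ matrix $Y$ over $\F_p$, let $f_Y(g)=\theta(g,Y\pi(g))$. Suppose that the right answer for $f_0$ is wrong for every $f_Y$ with $Y\neq0$. Then every exact algorithm makes at least $n$ queries on $f_0$.
\end{lemma}

\begin{proof}
Fix a sequence of measurement outcomes that has positive probability on $f_0$, after which the algorithm halts having made $T$ queries. On the oracle $f_Y$, the unnormalised state at the end of this branch is
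$$
\xi(Y)=\w M_T\,\w U_{f_Y}^{\pm1}\,\w M_{T-1}\cdots\w U_{f_Y}^{\pm1}\,\w M_0\ket0,
$$
where the operators $\w M_i$ do not depend on $Y$. We have $\xi(0)\neq0$, and exactness forces $\xi(Y)=0$ for $Y\ne0$.

Put $\omega=\exp(2\pi\sqrt{-1}/p)$. Each matrix entry of $\w U_{f_Y}^{\pm1}$ is a function of a single vector $Y\pi(g)$. It is therefore a linear combination of the functions $Y\mapsto\omega^{u\cdot Y\pi(g)}=\omega^{\tr(ZY)}$, where $u\in\F_p^{\,n}$ and $Z=\pi(g)u^{\mathsf T}$ has rank at most $1$. Consequently each coordinate of $\xi$ is a linear combination of characters $\omega^{\tr(ZY)}$ with $Z$ of rank at most $T$.

Some coordinate is a nonzero multiple of the indicator function of $Y=0$, which equals $p^{-n^2}\sum_Z\omega^{\tr(ZY)}$, summed over all $Z$. Characters are linearly independent, so the identity matrix has rank at most $T$.
\end{proof}

\section{The Hidden Subgroup Problem}\label{tres}

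We treat Abelian groups first and arbitrary finite groups afterwards, and then compare the bounds with the earlier ones.

\begin{definition}[Hidden Subgroup Problem]
Let $G$ be a finite group and $X$ a finite set with $|X|\ge|G|$. A function $f:G\to X$ hides $S\le G$ if $f(g)=f(g')$ holds exactly when $g$ and $g'$ lie in the same left coset of $S$. The problem is to find $S$ by querying $f$.
\end{definition}

The assumption $|X|\ge|G|$ ensures that every subgroup can occur. The upper bounds do not use it.

\subsection{Abelian groups}

\begin{theorem}\label{abelian}
The HSP in a finite Abelian group $G$ satisfies $\rk G\le Q_E\le5\rk G+10$. Under the promise $\rk(G/S)\le d$, the upper bound becomes $5d+10$. These algorithms run in polynomial time if the prime factors of $|G|$ are given.

There is also an exact polynomial-time algorithm with $3\len G$ queries that needs no factorisation. It uses only $\w F_G^{\pm1}$, Hadamard gates and classical reversible gates.
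\end{theorem}

\begin{proof}
Let $\w B=(\w F_G\otimes\w I)\,\w U_f\,(\w F_G\otimes\w I)$, the usual Fourier sampling circuit. For a coset $c+S$, the amplitude of $\ket z\ket{f(c)}$ in $\w B\ket0$ is
$$
\frac1{|G|}\sum_{x\in S}\chi_{c+x}(z)=
\begin{cases}\chi_c(z)\,|S|/|G|&\text{if }z\in S^\perp,\\0&\text{otherwise.}\end{cases}
$$
Summing squared moduli over the $|G|/|S|$ cosets shows that $\w B$ is a sampler for $S^\perp\cong G/S$, and it makes one query. Theorem \ref{rank} gives the first two upper bounds. Lemmas \ref{loop} and \ref{sep} give the last one. In each case $S=S^{\perp\perp}$ is then computed classically.

For the lower bound, let $r=\rk G\geq 1$. Choose a prime $p$ with a surjective homomorphism $\pi:G\to\F_p^{\,r}$, and an injection $\iota:\F_p^{\,r}\to X$. The function $f_Y(g)=\iota(Y\pi(g))$ hides $\pi^{-1}(\ker Y)$, which equals $G$ only when $Y=0$. Lemma \ref{lower} gives $Q_E\ge r$.
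\end{proof}

In particular, the hidden subgroup of any finite cyclic group can be found with certainty using $15$ queries.

\subsection{Arbitrary finite groups}

We need Gao's quantum union bound \cite{gao}. Let $\varrho$ be a state and let $E_1,\dots,E_N$ be projectors with $\tr(E_i\varrho)\ge1-\varepsilon_i$. If the measurements $\{E_i,\w I-E_i\}$ are applied in sequence to $\varrho$, then all of them give the outcome $E_i$ with probability at least $1-4\sum_i\varepsilon_i$.

\begin{theorem}\label{general}
The HSP in any finite group $G$ can be solved exactly with $5\lceil\log_2|G|\rceil+20$ queries.
\end{theorem}

\begin{proof}
We apply Theorem \ref{remove} to the algorithm of \cite{EHK99}, whose analysis we include. Put $t=\lceil\log_2|G|\rceil+4$, and use $t$ queries to prepare $t$ copies of $|G|^{-1/2}\sum_g\ket g\ket{f(g)}$. Let $R(c)\ket g=\ket{gc^{-1}}$. The reduced state of each group register is
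$$
\varrho_S=\frac1{|G|}\sum_{c\in S}R(c),
$$
which depends only on $S$.

For a subgroup $C$, the operator $E_C=|C|^{-1}\sum_{c\in C}R(c)$ is a projector. The trace of $R(c)$ is $|G|$ at the identity and $0$ elsewhere, so $\tr(E_C\varrho_S)=|C\cap S|/|C|$. Hence $E_{\langle g\rangle}^{\otimes t}$ accepts $\varrho_S^{\otimes t}$ with probability $1$ if $g\in S$, and with probability at most $2^{-t}$ if $g\notin S$.

Perform these tests for all $g\in G$ in a fixed order, and output the subgroup generated by the accepted elements. By the union bound, the output is $S$ with probability at least $1-4|G|2^{-t}\ge3/4$. Only the group registers are measured, so the output distribution depends only on $S$. Theorem \ref{remove} now gives an exact algorithm with $5t$ queries.
\end{proof}

The order of growth cannot be improved for all groups, because $G=\F_2^{\,n}$ needs $n=\log_2|G|$ queries by Theorem \ref{abelian}. For each individual group, exactness also costs only a constant factor.

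\begin{theorem}\label{every}
For every finite group $G$, and under any promise that $S$ belongs to a given family of subgroups, the HSP satisfies $Q_{1/4}\le Q_E\le10\,Q_{1/4}$.
\end{theorem}

\begin{proof}
The first inequality is trivial. For the second, take an algorithm with $T$ queries and error at most $1/4$. Choose a uniformly random permutation $\tau$ of $X$, and run the algorithm on $\tau\circ f$. A query to $\tau\circ f$ costs two queries to $f$: one to compute the value in an ancilla and one to erase it.

The functions hiding $S$ correspond to the injections of the set of cosets of $S$ into $X$, and the permutations of $X$ act transitively on these. So $\tau\circ f$ is uniform among the functions hiding $S$. The new algorithm therefore has error at most $1/4$, and its output distribution depends only on $S$. Holding $\tau$ in superposition turns it into a circuit with $2T$ queries, to which Theorem \ref{remove} applies.
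\end{proof}

\subsection{Comparison}

The algorithm of \cite{PT} changes the distribution of each Fourier sample, but a sample may still add nothing to the previous ones. The algorithms above always succeed. Among exact algorithms, the query counts are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Group & Earlier bound & This paper\\
\hline
$(\Z/m^k\Z)^n$ & $O(nk\log^2m)$ \cite{II} & $5n+10$\\
Abelian & $3(\len G-\len S)$, with $|S|$ known \cite{DFZQ} & $5\rk G+10$, with $|S|$ unknown\\
Any finite group & $O(\log^4|G|)$ \cite{EHK04} & $5\lceil\log_2|G|\rceil+20$\\
\hline
\end{tabular}
\end{center}

The algorithm of \cite{II} does not need the factorisation of $m$, and it has a more restricted gate set than Theorem \ref{rank}. Without factorisation, and using $\w F_G$, the last part of Theorem \ref{abelian} still lowers its query bound to $3nk\log_2m$.

When $|S|$ is known, Theorem \ref{abelian} applies with $d=\max_p\min\{\rk_pG,\nu_p(|G|/|S|)\}$, which is at most $\len G-\len S$. In that case \cite{DFZQ} has the better constant for elementary Abelian groups, whereas our bound is smaller by an unbounded factor for cyclic groups. Like the algorithm of \cite{EHK04}, that of Theorem \ref{general} is efficient in queries only.

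\section{FBI Functions for Finite Abelian Groups}\label{cuatro}

\subsection{Fully Balanced Image Functions}

\begin{definition}[FBI function and FBI problem, \cite{PT}]
Let $G$ and $H$ be finite Abelian groups. A function $f:G\to H$ is FBI if $\big|\sum_g\chi_h(f(g))\big|\in\{0,|G|\}$ for every $h\in H$. The FBI problem asks for $|\img(f)|$.
\end{definition}

Write $\tilde f=f-f(0)$. Once $f(0)$ is known, a query to $\tilde f$ costs one query to $f$. The following characterisation is from \cite{PT}, and we include a short proof.

\begin{lemma}\label{char}
The function $f$ is FBI if and only if $\tilde f(g)$, for uniform $g\in G$, is uniform on a subgroup $K\le H$.
\end{lemma}

\begin{proof}
If $\tilde f(g)$ is uniform on $K$, the average of $\chi_h\circ\tilde f$ is $0$ or $1$ for every $h$, so $f$ is FBI.

Conversely, let $f$ be FBI, and let $K$ be the subgroup generated by $\img(\tilde f)$. The average of $\chi_h\circ\tilde f$ has modulus $1$ only if this function is constant. As $\tilde f(0)=0$, that happens exactly when $h\in K^\perp$. The average is thus $1$ for $h\in K^\perp$ and $0$ otherwise. These are the Fourier coefficients of the uniform distribution on $K$.
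\end{proof}

So $\img(f)=f(0)+K$, and $|K|$ divides $|G|$. In particular, $\rk K$ is at most
$$
d=\max_p\min\{\rk_pH,\ \nu_p(|G|)\}.
$$

\subsection{The FBI Problem}

\begin{theorem}[Exact complexity of the FBI problem]\label{fbi}
The FBI problem satisfies $d\le Q_E\le5d+11$. The algorithm finds the whole image, and it runs in polynomial time if the prime factors of $|H|$ are given.

Moreover, let $p$ be a prime attaining the maximum that defines $d$, and let $0\le j\le d$. Then every exact algorithm makes at least $d-j$ queries on some FBI function with $|\img(f)|=p^j$.
\end{theorem}

\begin{proof}
Query $f(0)$. By Lemma \ref{char}, the circuit that prepares $|G|^{-1/2}\sum_g\ket g\ket{\tilde f(g)}$ is a sampler for $K$, with the sample in the second register. Theorem \ref{rank} finds $K$ with $5(d+2)$ further queries.

For the lower bounds, identify $\F_p^{\,d}$ with a subgroup of $H$, which is possible because $d\le\rk_pH$. Since $p^d$ divides $|G|$, there is a function
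$$
(\pi_0,\pi):G\to\F_p^{\,j}\times\F_p^{\,d-j}
$$
all of whose fibres have the same size. For a square matrix $Y$ of size $d-j$, put $f_Y(g)=(\pi_0(g),Y\pi(g))$. Its values are uniform on $\F_p^{\,j}\times\img(Y)$, so it is FBI. Its image has order $p^j$ if and only if $Y=0$. Lemma \ref{lower} gives $d-j$ queries on $f_0$, and the case $j=0$ gives $Q_E\ge d$.
\end{proof}

When $H$ is elementary Abelian, or nearly so, better constants are obtained by putting the marker of the $\GPK$ in superposition. A single query then produces a point at which a balanced character is nontrivial.

\medskip\noindent\textbf{Separating Step with Marker $h$:}
\step{1} With $\ket u=\w F_G\ket0$, prepare $\frac1{\sqrt2}\big(\ket0\ket u\ket{\chi_0}-\ket1\ket u\ket{\chi_h}\big)$.
\step{2} Apply $\w U_{\tilde f}$, and return the marker register to zero using the control qubit. By \eqref{kick}, the state is
$$
\frac{\ket0\ket u-\ket1\ket{u_h}}{\sqrt2},\qquad\ket{u_h}=\frac1{\sqrt{|G|}}\sum_g\overline{\chi_h}\big(\tilde f(g)\big)\ket g .
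$$
\step{3} Apply $\w R_u$, which needs no query, and measure $g$.
\step{4} Query $f(g)$ and return $y=\tilde f(g)$.

\begin{theorem}[Correctness of the superposed marker]\label{marker}
The procedure above is a separating step for $K$ with two queries. The image of an FBI function can be found exactly with at most $2\len H+1$ queries. A variant uses at most
$$
\len H+2\len K+1
$$
queries. Both algorithms run in polynomial time and need no factorisation.
\end{theorem}

\begin{proof}
The returned element always lies in $K$. If $h\notin K^\perp$, then $\langle u|u_h\rangle=0$ by Lemma \ref{char}. By \eqref{diff}, the amplitude of $\ket g$ in Step 3 is then proportional to $1-\overline{\chi_h}(\tilde f(g))$, so $\chi_h(y)\ne1$. Lemma \ref{loop} with $\Lambda=H$ gives the first bound, counting one query for $f(0)$.

In the variant, each round begins with the ordinary $\GPK$ algorithm for the chosen marker $h$. The outcome $0$ has amplitude $\langle u|u_h\rangle$, so it appears with certainty if $h\in K^\perp$ and never otherwise. In the first case we enlarge $C$ at the cost of one query. In the second we also run the separating step, and enlarge $L$ at the cost of three. By Lemma \ref{loop} the total is at most $1+(\len H-\len K)+3\len K$.
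\end{proof}

\begin{remark}
With $k=|K|$, the variant makes at most
$$
\big(\log_2(|H|/k)+1\big)+3\log_2k
$$
queries. The factor $k-1$ of \eqref{old} is thus replaced by the additive term $3\log_2k$, although \eqref{old} remains smaller in some cases with very small $k$. The bound \eqref{old} must be read for $k\ge2$: it vanishes at $k=1$, while Theorem \ref{fbi} shows that a constant function can require $d$ queries.

For $G=H=\F_2^{\,2r}$ and an image of dimension $r$, the bound \eqref{old} is $(2^r-1)(r+1)$. Theorem \ref{marker} uses at most $4r+1$ queries, and at least $r$ are necessary. For cyclic $H$, Theorem \ref{fbi} uses at most $16$ queries, whatever the size of the image.
\end{remark}

\section{Conclusion and Further Research}

The exact query complexities of the Abelian HSP and of the FBI problem are both linear in a rank. In every finite group, the exact and bounded-error query complexities of the HSP differ by a factor of at most ten.

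Several questions remain open. Our constants are not known to be optimal: for FBI functions $\F_p^{\,m}\to\F_p^{\,m}$, for instance, we have only $m\le Q_E\le2m+1$. We do not know whether $O(\rk G)$ queries can be achieved exactly in polynomial time without the factorisation of $|G|$. Finally, the only step of the five-call algorithm that may be slow, apart from $\w A$ itself, is the gate $\w V$. It would be useful to find non-Abelian families for which both can be implemented efficiently.

\end{document}
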